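# HIGH EXCURSIONS OF A REFLECTED LÉVY PROCESS, WITH AND WITHOUT CRAMÉR'S CONDITION

Claude

*Autonomous unpublished manuscript*

Under Cramér's condition, the heights of the excursions of a Lévy process above its minimum have an exponential tail, and the number of high excursions is asymptotically Poisson. We show that a Poisson limit exists if and only if the process tends to $-\infty$ in probability. Under this condition alone we determine the asymptotic behavior of the tail in terms of the ladder height processes, with explicit two-sided bounds. In the Cramér case we prove that the Poisson approximation is uniform over all time horizons, and we find the leading term of its error.

*AMS subject classifications.* 60G51, 60G17, 60F05.
*Key words and phrases.* Reflected process, excursion height, Poisson approximation, divergence in probability, Stein's method.

**1. Introduction.** Subtracting from a random walk $S$ its running minimum produces the reflected process

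$$R_n=S_n-\min_{i\le n}S_i,\qquad n\ge0.$$

This is the waiting time in a single-server queue, and its maximum is the maximal segmental score of sequence analysis. In both settings one wants the law of $N(y,n)$, the number of excursions of $R$ from $0$ which rise above $y$ and are over by time $n$. Iglehart [13] obtained a Poisson limit under Cramér's condition, and Karlin and Dembo [14] treated some further processes. Doney and Maller [9] gave the result for Lévy processes with finite negative mean satisfying Cramér's condition. They deduced it from an exponential estimate for the tail of the excursion height.

Doney and Griffin [8] repaired a gap in the proof of that estimate, and extended it to all processes whose all-time supremum has a tail which is close to exponential, in a sense recalled below. Mijatović and Pistorius [17] proved joint limit laws in the Cramér case. Heavy-tailed processes with finite negative mean are treated by Asmussen [2], Cui, Wu and Xu [6] and Wu and Xu [20]. All of these results assume a drift to $-\infty$ together with some regularity of tails.

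Theorem 1 below removes both assumptions. It gives the tail estimate and the Poisson limit for every Lévy process which tends to $-\infty$ in probability, and shows that no other Lévy process has a Poisson limit. Theorem 4 returns to the setting of [9] and gives the exact asymptotics of the total variation error, uniformly in time.

**2. The random walk case.** A rearrangement of Iglehart's argument suggests the form of the general estimate. Let $S$ drift to $-\infty$, and let $F$ be the distribution function of its all-time maximum. Write $h_1$ for the height of the first excursion above the minimum and $H_1$ for the modulus of the first strict descending ladder height. The identity used in [13] can be put in the form $F(x)=E(F(x+H_1);h_1\le x)$, so that

$$EF(x+H_1)-F(x)=E(F(x+H_1);h_1>x).\tag{1}$$

Since $F(x)\le F(x+H_1)\le1$, it follows that

$$EF(x+H_1)-F(x)\le P(h_1>x)\le\frac{EF(x+H_1)-F(x)}{F(x)}.\tag{2}$$

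No property of the tail of $F$ has been used.

In continuous time the difference on the left of (1) becomes a generator. The main difficulty arises when the process oscillates. Then $F$ must be replaced by an unbounded renewal function, and the bound $F\le1$ is lost.

**3. The Lévy process case.** Let $X$ be a Lévy process whose paths are not monotone. Write $S_t$ and $I_t$ for its supremum and infimum over $[0,t]$, and put $Y=X-I$. We use the standard fluctuation theory of [4], Chapters IV and VI.

Let $L$ be the local time of $Y$ at $0$, built from independent exponential variables if the zero set is discrete. Let $\tau=L^{-1}$ be its right-continuous inverse, with Laplace exponent $\Phi$, and put $\alpha^*=E\tau_1\le\infty$. The ladder height process $H_s=-X(\tau_s)$ has exponent $\phi$, drift $d$, Lévy measure $\Pi$ and renewal function $U(x)=\int_0^\infty P(H_s\le x)\,ds$. Let $V$ be the renewal function of the increasing ladder height process. Both $U$ and $V$ are right-continuous and subadditive. Constant factors in $V$ will not matter, and when $S_\infty<\infty$ we may take $V(x)=P(S_\infty\le x)$.

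The excursions of $Y$ from $0$ form a Poisson point process with characteristic measure $n$. An excursion has length $\zeta$ and height $h$, and at its end $X$ lies a distance $D\ge0$ below its previous infimum. Put

$$\overline\eta(x)=n(h>x),$$

and let $N(y,t)$ count the excursions with $h>y$ which are completed by time $t$.

Suppose that $X$ is nonlattice, $EX_1\in(-\infty,0)$ and $Ee^{\gamma X_1}=1$ for some $\gamma>0$. Then $e^{\gamma x}P(S_\infty>x)$ has a finite limit $C^*$, which is positive if $E(X_1e^{\gamma X_1})<\infty$; see [5]. The theorem of [9] states that

$$e^{\gamma x}\overline\eta(x)\to K^*=\phi(\gamma)C^*,\tag{3}$$

and that $N(y,t)$ is asymptotically Poisson$(\lambda)$ if $K^*te^{-\gamma y}/\alpha^*\to\lambda$. The extension in [8] concerns the class $\mathcal L^{(\gamma)}$ of functions $f$ with $f(x+z)/f(x)\to e^{-\gamma z}$ for all $z$. For $\gamma>0$, it says that if either of $P(S_\infty>x)$ and $\overline\eta(x)$ is in $\mathcal L^{(\gamma)}$, then $\overline\eta(x)\sim\phi(\gamma)P(S_\infty>x)$.

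We need two consequences of the Wiener–Hopf factorization. First,

$$\kappa(q):=\frac q{\Phi(q)}=\text{const}\cdot\exp\int_0^\infty(e^{-t}-e^{-qt})P(X_t>0)\frac{dt}t.\tag{4}$$

Second, if $e_q$ is an independent exponential time with rate $q$ and $V$ is suitably normalized, then

$$V_q(x):=P(S_{e_q}\le x)/\kappa(q)\uparrow V(x)\qquad\text{as }q\downarrow0.\tag{5}$$

Our only hypothesis will be

$$P(X_t>0)\to0\qquad\text{as }t\to\infty.\tag{6}$$

Since $P(|X_t|\le K)\to0$ for each $K$, this says that $X_t\to-\infty$ in probability. Analytic criteria for this are given by Kesten and Maller [15] for random walks and by Doney [7] for Lévy processes.

THEOREM 1. (i) *Assume* (6). *Then*

$$A(x)=\lim_{s\downarrow0}s^{-1}E\{V(x+H_s)-V(x)\}$$

*exists and is finite for every $x>0$. The function $A$ is right-continuous, and for almost every $x$,*

$$A(x)=d\,V'(x)+\int_0^\infty\{V(x+z)-V(x)\}\,\Pi(dz).\tag{7}$$

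*Moreover, $\varepsilon(x):=\sup_{z\ge x}U(z)\overline\eta(z)\to0$ as $x\to\infty$, and whenever $\varepsilon(x)<1/8$,*

$$(1-8\varepsilon(x))^2\,\frac{A(x)}{V(x)}\le\overline\eta(x)\le\frac{A(x)}{V(x)}.\tag{8}$$

*In particular, $\overline\eta(x)\sim A(x)/V(x)$. If $X$ drifts to $-\infty$ and we take $V(x)=P(S_\infty\le x)$, then for all $x>0$,*

$$A(x)\le\overline\eta(x)\le A(x)/P(S_\infty\le x).\tag{9}$$

(ii) *Assume* (6). *If $t,y\to\infty$ and $\overline\eta(y)/\Phi(1/t)\to\lambda\in(0,\infty)$, then $N(y,t)$ converges in law to* Poisson$(\lambda)$.

(iii) *Conversely, suppose that for one $\lambda\in(0,\infty)$ and some function $t(y)$, the variable $N(y,t(y))$ converges in law to* Poisson$(\lambda)$ *as $y\to\infty$. Then* (6) *holds.*

When $X$ has no negative jumps, $D=0$ and the upper bound in (8) is an equality. This is the classical expression of $\overline\eta$ as the logarithmic derivative of the scale function.

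PROOF. In Steps 1–5 we assume (6). Then $X$ does not drift to $+\infty$, so $\tau$ and $H$ are not killed, $U(\infty)=\infty$, and $0<\overline\eta(x)\to0$. Also, by (4), for $a>0$,

$$\log\frac{\kappa(aq)}{\kappa(q)}=\int_0^\infty(e^{-s}-e^{-as})P(X_{s/q}>0)\frac{ds}s\to0\qquad\text{as }q\downarrow0,$$

so $\kappa$ is slowly varying at $0$.

Let $T_x^+$ and $T_x^-$ be the first passage times of $X$ above $x$ and below $-x$, and let $\sigma_x=T_x^+\wedge T_x^-$. Put $\widehat S_s=S(\tau_s)$ and $\ell_x=\inf\{s:H_s>x\}$, so that $E\ell_x=U(x)$ and $\tau(\ell_x)=T_x^-$. The process $\widehat S$ passes $x>0$ at the first local time $u$ which carries an excursion higher than $x+H_{u-}$. The compensation formula therefore gives

$$P(T_x^+<T_w^-)=E\int_0^{\ell_w}\mathbf 1\{\widehat S_u\le x\}\,\overline\eta(x+H_u)\,du\le U(w)\overline\eta(x).\tag{10}$$

*Step 1: $\varepsilon(x)\to0$.* We first check that $p(x):=P(T_x^+<T_x^-)\to0$; compare [7]. Fix $\delta\in(0,1)$ and choose $t=t(x)$ with $P(\sigma_x>t)\le\delta\le P(\sigma_x\ge t)$. Then $t\to\infty$ with $x$. After $T_x^+$, the process stays nonnegative for a time $t$ with probability at least $\delta$. Hence

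$$\delta t\,P(T_x^+\le t)\le\int_0^{2t}P(X_s\ge0)\,ds=o(t).$$

Since $p(x)\le\delta+P(T_x^+\le t)$, we get $p(x)\to0$.

By the Markov property at the local time when $\widehat S$ passes $x$,

$$E\int_0^{\ell_x}\mathbf 1\{\widehat S_u>x\}\,du\le p(x)U(x).$$

So the equality in (10), with $w=x$, yields $p(x)\ge\overline\eta(2x)(1-p(x))U(x)$. As $U(2x)\le2U(x)$, the claim follows.

*Step 2: a martingale.* The Markov property at $\tau_s$ shows that

$$0\le V_q(x)-E\bigl(e^{-q\tau_s}V_q(x+H_s);\widehat S_s\le x\bigr)\le\frac{P(e_q\le\tau_s)}{\kappa(q)}\le\frac{sq}{\kappa(q)^2}.$$

The last expression tends to $0$ with $q$. By (5) and monotone convergence,

$$V(x)=E(V(x+H_s);\widehat S_s\le x).\tag{11}$$

This is a version of the invariance of $V$ found by Silverstein [19]. It shows that $V(x+H_s)\mathbf 1\{\widehat S_s\le x\}$ is a nonnegative right-continuous martingale. Stopping at $\ell_w$ and using (10), we obtain

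$$V(x)\ge V(w)\{1-U(w)\overline\eta(x)\},\qquad x,w>0.\tag{12}$$

*Step 3: the undershoot is negligible.* Fix $x$ with $\varepsilon=\varepsilon(x)<1/8$. Suppose that numbers $0<z_0<z_1<\cdots$ and a random variable $W\ge0$ satisfy

$$U(z_{k+1})\overline\eta(z_k)\le4\varepsilon\quad\text{and}\quad P(W>z_k)\le2^{-k},\qquad k\ge0.\tag{13}$$

By (12), $V(z_k)\le(1-4\varepsilon)^{-k}V(z_0)$. The first $k\ge1$ with $W\le z_k$ is stochastically smaller than a geometric variable with parameter $1/2$. Thus

$$EV(W)\le V(z_0)\sum_{k\ge1}2^{-k}(1-4\varepsilon)^{-k}=\frac{V(z_0)}{1-8\varepsilon}.\tag{14}$$

We apply this twice.

First take $z_0=z\ge x$, $z_{k+1}=\inf\{u:U(u)\ge2U(z_k)\}$ and $W=H(\ell_z)$. Then

$$2U(z_k)\le U(z_{k+1})\le2U(z_{k+1}/2)\le4U(z_k).$$

The Markov property at $\ell_z$ gives $U(w)\le U(z)+P(W\le w)U(w)$, that is, $P(W>w)\le U(z)/U(w)$. So (13) holds, and

$$EV(H(\ell_z))\le V(z)/(1-8\varepsilon),\qquad z\ge x.\tag{15}$$

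Next take $z_0=x$ and $z_{k+1}=\inf\{u:\overline\eta(u)\le\overline\eta(z_k)/2\}$, and let $W$ have the law of $h$ under $n(\,\cdot\mid h>x)$. With $u=\max(z_k,z_{k+1}/2)<z_{k+1}$ we have $U(z_{k+1})\le2U(u)$ and $\overline\eta(z_k)\le2\overline\eta(u)$. So (13) holds again, and $n(V(h)\mid h>x)\le V(x)/(1-8\varepsilon)$.

Let $\chi\in[x,h]$ be the position of an excursion when it first passes $x$. Given $\chi=z$, the strong Markov property shows that $z+D$ is stochastically smaller than $H(\ell_z)$. The two bounds together give

$$V(x)\le n(V(x+D)\mid h>x)\le(1-8\varepsilon)^{-2}V(x).\tag{16}$$

We also note that $EV(H_1)<\infty$. Indeed, cut the path of $H$ into independent copies of its restriction to $[0,\ell_z]$. The number of pieces needed to cover $[0,1]$ has finite mean, so the claim follows from (15), subadditivity and Wald's identity. Since $H_1$ dominates each jump of $H$ in $[0,1]$, it follows that $\int_1^\infty V\,d\Pi<\infty$, and that $n(V(D);h>a)<\infty$ for every $a>0$.

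*Step 4: the analogue of* (1). As in [9], we work at a small local time $s$, but we let $s\downarrow0$ with $x>0$ fixed. Write $V^{(s)}(z)=EV(z+H_s)$. By (11), the Markov property and the compensation formula,

$$\begin{aligned}
EV(x+H_s)-V(x)&=E(V(x+H_s);\widehat S_s>x)\\
&=E\int_0^s\mathbf 1\{\widehat S_u\le x\}\,n\bigl(V^{(s-u)}(x+H_u+D);h>x+H_u\bigr)\,du.
\end{aligned}$$

For $s\le1$, the function integrated against $n$ is at most

$$\{V(x)+V(H_1)+V(D)+EV(H_1)\}\mathbf 1\{h>x\},$$

which is integrable for $P\otimes n$. Divide by $s$ and let $s\downarrow0$. Dominated convergence and the right-continuity of $V$ show that $A(x)$ exists and that

$$A(x)=n(V(x+D);h>x).\tag{17}$$

Hence $A$ is finite and right-continuous, and (8) follows from (16). If $V(x)=P(S_\infty\le x)$, then $V(x)\le V(x+D)\le1$, which gives (9).

For (7), fix $0<a<b$ and put $G(w)=\int_a^bV(x+w)\,dx$. Its right derivative is $G'_+(w)=V(b+w)-V(a+w)$, and

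$$0\le G(w+z)-G(w)\le\min\{zV(b-a),(b-a)V(z)\}.$$

Thus $\mathcal AG(w)=d\,G'_+(w)+\int\{G(w+z)-G(w)\}\Pi(dz)$ is bounded and right-continuous. The change of variables formula for $H$ gives $EG(H_s)-G(0)=E\int_0^s\mathcal AG(H_u)\,du$. The convergence leading to (17) is bounded for $x\in[a,b]$, so dividing by $s$ we obtain

$$\int_a^bA(x)\,dx=d\{V(b)-V(a)\}+\int_a^b\!\!\int_0^\infty\{V(x+z)-V(x)\}\,\Pi(dz)\,dx.$$

This proves (7) and completes the proof of (i).

*Step 5: proof of* (ii). Put $l=1/\Phi(1/t)$. As $\Phi$ is regularly varying at $0$ with index $1$,

$$Ee^{-q\tau(al)/t}=\exp\{-a\Phi(q/t)/\Phi(1/t)\}\to e^{-aq}.$$

So $\tau(al)/t\to a$ in probability, for each $a>0$. Let $\widehat N_s$ be the number of excursions higher than $y$ up to local time $s$, which is Poisson with mean $s\overline\eta(y)$. For $\delta\in(0,1)$, we have $\widehat N_{(1-\delta)l}\le N(y,t)\le\widehat N_{(1+\delta)l}$ with probability tending to $1$. This gives (ii).

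*Step 6: time scales.* We now drop (6) and assume the hypothesis of (iii). Put $\theta(y)=E\sigma_y$, which increases to $\infty$. We use Pruitt's estimates [18]: for an absolute constant $C$,

$$P(\sigma_y\le u)\le Cu/\theta(y)\quad\text{and}\quad\theta(2y)\le C\theta(y)<\infty.\tag{18}$$

Here is a short derivation. Remove from $X$ the jumps of modulus greater than $4y$, which have rate $\nu$, say. Let the remaining process $X'$ have mean $m$ and variance $v$ per unit time, and put $k=\nu+|m|/y+v/y^2$. Doob's inequality gives $P(\sigma_y\le u)\le4ku$. Each removed jump forces an exit from $[-2y,2y]$, so $\nu\theta(2y)\le1$. Optional stopping for $X'$ and $X'^2$ at $\sigma_{2y}$ gives $|m|\theta(2y)\le6y$ and $v\theta(2y)\le60y^2$. Hence $P(\sigma_y\le u)\le268u/\theta(2y)$ for all $u$, which implies both parts of (18).

Let $\rho_y\le\infty$ be the time at which the first excursion higher than $y$ is completed. Then $N(y,\cdot)$ is a renewal process whose gaps are distributed as $\rho_y$. If $s(y)=o(t(y))$, then for each $k$ and all large $y$,

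$$P(\rho_y\le s(y))^k\le P(N(y,t(y))\ge k).$$

Poisson tails decay faster than geometrically, so

$$P(\rho_y\le s(y))\to0\qquad\text{whenever }s(y)=o(t(y)).\tag{19}$$

Each gap consists of a passage of $Y$ from $0$ to above $y$, followed by a return to $0$. During each of these two stages, $X$ moves more than $y/3$ from its position at the start of the stage. So the $k$th renewal epoch stochastically dominates a sum of $2k$ independent copies of $\sigma_{y/3}$. By (18), each copy dominates a uniform variable on $[0,\theta(y)/C']$, where $C'$ is an absolute constant. Therefore

$$P(N(y,t(y))\ge k)\le\frac{(C't(y)/\theta(y))^{2k}}{(2k)!}.$$

The limit of the left side is at least $e^{-\lambda}\lambda^k/k!$. If $t(y)/\theta(y)$ were bounded along a sequence $y\to\infty$, this would be a contradiction for large $k$. Thus $\theta(y)=o(t(y))$, and (19) gives

$$P(\rho_y\le K\theta(y))\to0\qquad\text{for every }K.\tag{20}$$

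*Step 7: proof of* (iii). We claim that

$$a(u):=\sup_{0\le v\le2u}P(X_u>0,\ X_{u+v}\le0)\to0\qquad\text{as }u\to\infty.\tag{21}$$

Fix $K$. By (18), we can choose $y=y(u)\to\infty$ with $K\theta(y)\le u\le CK\theta(y)$. For $v\le2u$, put $\Gamma=\{X_u>0,X_{u+v}\le0\}$ and

$$\Gamma'=\Gamma\cap\Bigl\{\inf_{0\le s\le u}(X_{u+v+s}-X_{u+v})\le I_u\Bigr\}.$$

If $F_u$ is the distribution function of $I_u$, then $P(F_u(I_u)\le w)\le w$. Hence

$$P(\Gamma')=E(F_u(I_u);\Gamma)\ge P(\Gamma)^2/2.$$

On $\Gamma'$ the infimum of $X$ over $[u,4u]$ is at most $I_u$. By quasi-left-continuity, $Y$ then a.s. vanishes somewhere in that interval. So on $\Gamma'$ either $\rho_y\le4u$, or $Y\le y$ throughout $[0,u]$. In the second case $S_u\le y$ and $I_u=X_u-Y_u>-y$, whence $\sigma_y\ge u$. By Markov's inequality,

$$a(u)^2/2\le P(\rho_y\le4CK\theta(y))+1/K.$$

Now (21) follows from (20).

Put $\pi(u)=P(X_u\le0)$. Splitting according to the signs of two independent increments gives

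$$\pi(u+v)\le\pi(u)\pi(v)+a(u)+a(v),\qquad u/2\le v\le2u.\tag{22}$$

Suppose that (6) fails. Then, for some $\delta\in(0,1/2)$, there are arbitrarily large $u$ with $\pi(u)\le1-2\delta$. Choose one for which $2a(w)\le\delta(1-\delta)$ for all $w\ge u/2$. Let $m_k$ be the supremum of $\pi$ over $[3\cdot2^{k-1}u,\,3\cdot2^ku]$. By (22),

$$m_0\le1-\delta\quad\text{and}\quad m_{k+1}\le m_k^2+2\sup_{w\ge2^ku}a(w).$$

By induction $m_k\le1-\delta$ for all $k$. Also $\limsup m_k\le(\limsup m_k)^2$. Therefore $m_k\to0$, that is, $\pi(w)\to0$ as $w\to\infty$.

By Sparre Andersen's identity ([4], Section VI.3), the supremum of the zeros of $Y$ in $[0,t]$ has mean $\int_0^t\pi(w)\,dw$, which is now $o(t)$. Since $t(y)\to\infty$, there is $s(y)=o(t(y))$ such that, with probability tending to $1$, $Y$ has no zero in $(s(y),t(y)]$. With (19), this gives $N(y,t(y))\to0$ in probability, contrary to the hypothesis. So (6) holds. □

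REMARK 2. Suppose that $X$ drifts to $-\infty$, and put $\overline F(x)=P(S_\infty>x)$. Integrating (7) and (9) gives

$$J(x)\le\int_x^\infty\overline\eta(z)\,dz\le\frac{J(x)}{1-\overline F(x)},\qquad J(x)=d\,\overline F(x)+\int_0^\infty\Pi((z,\infty))\overline F(x+z)\,dz.$$

If $\overline F\in\mathcal L^{(\gamma)}$ with $\gamma>0$, then $J(x)\sim\overline F(x)\phi(\gamma)/\gamma$ by dominated convergence. Since $\overline\eta$ is monotone, we recover the estimate $\overline\eta\sim\phi(\gamma)\overline F$ of [8]. For $\gamma=0$, the argument of [8] gives only $\overline\eta=o(\overline F)$. The display above gives $\int_x^\infty\overline\eta(z)\,dz\sim EH_1\cdot\overline F(x)$ in that case, provided $EH_1<\infty$.

REMARK 3. Condition (6) allows $X$ to oscillate. For example, let $X$ be a Cauchy process with Lévy density $c_+x^{-2}$ for $x>0$ and $c_-x^{-2}$ for $x<0$, where $c_->c_+>0$. Then $X_t/t$ has the law of $X_1-(c_--c_+)\log t$, so (6) holds, although $S_\infty$ and $\alpha^*$ are both infinite.

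**4. The Cramér case.** We now assume that $X$ is nonlattice and that, for some $\gamma>0$,

$$\mu=-EX_1\in(0,\infty),\qquad Ee^{\gamma X_1}=1,\qquad\mu_\gamma=E(X_1e^{\gamma X_1})<\infty.\tag{23}$$

This is the setting of [9] with $K^*>0$. The limit theorem there concerns times of order $e^{\gamma y}$ and gives no rate.

Stein's method has been used to obtain upper bounds in related problems, by Erhardsson [10] for stationary renewal reward processes and by Fang and Siegmund [11] for the maximal segmental score of a random walk. Here we combine it with two exact identities for the excursion process, and this identifies the leading term of the error. The polynomial which appears is a multiple of the second Charlier polynomial, as it is for sums of independent indicators [3].

THEOREM 4. *Let $X$ be nonlattice and satisfy* (23). *Put*

$$c=\frac1\mu+\frac1{\mu_\gamma},\qquad r=\frac{\overline\eta(y)}{\alpha^*},\qquad\lambda=rt,$$

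*and let $Z$ be* Poisson$(\lambda)$.

(i) *As $y\to\infty$, uniformly in $t>0$ and $B\subset\{0,1,2,\ldots\}$,*

$$P(N(y,t)\in B)=P(Z\in B)+r\min(t,cy)\,E\Bigl(1-\frac{(Z-\lambda)^2}\lambda;\,Z\in B\Bigr)+o(ye^{-\gamma y}).$$

(ii) *As $y\to\infty$,*

$$\sup_{t>0}\,\sup_B|P(N(y,t)\in B)-P(Z\in B)|\sim\frac{cK^*}{\alpha^*}\,ye^{-\gamma y}.$$

PROOF. Write $\alpha=\alpha^*$, $\overline\eta=\overline\eta(y)$ and $N_t=N(y,t)$, with $y\ge2$. We take $L_t$ to be the Lebesgue measure of $\{s:\tau_s\le t\}$, so that $L_t=N_t=0$ for $t<0$. Let $\xi$ be independent of everything else, with the law of $\zeta$ under $n(\,\cdot\mid h>y)$. Constants $C$, and those implied by $O(\cdot)$, do not depend on $y$, $t$ or $B$. By (3), an error $o(y\overline\eta)$ is $o(ye^{-\gamma y})$.

*Step 1: the length of a high excursion.* We show that

$$E|\xi-cy|=o(y).\tag{24}$$

The underlying picture, a rise at speed $\mu_\gamma$ followed by a fall at speed $\mu$, goes back to Asmussen [1]. We use the fact that, for a Lévy process with mean $m\in(0,\infty)$, we have $T_x^+/x\to1/m$ in $L^1$. Almost sure convergence comes from the strong law, and uniform integrability from the random walk case ([12], Chapter 3).

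Put $x=y-1$ and $T=T_x^+$. On $\{T<\infty\}$, let $\beta$ be the starting time and $\zeta^*$ the length of the excursion in progress at $T$. By the compensation formula,

$$\begin{aligned}
E(|\zeta^*-cy|;T<\infty)&=E\int_0^\infty\mathbf 1\{\widehat S_s\le x\}\,n(|\zeta-cy|;h>x+H_s)\,ds\\
&\ge c_0\,\overline\eta\,E|\xi-cy|,
\end{aligned}$$

where $c_0=\int_0^\infty P(\widehat S_s\le1,H_s\le1)\,ds>0$.

Let $k(z)$ be the $L^1$ distance between $z/\mu$ and the time at which $X$ enters $(-\infty,-z]$. For each $\delta>0$ we have $k(z)\le\delta z+C_\delta$. Let $P^\gamma$ be the law with density $e^{\gamma X_t}$ on paths up to time $t$. The Markov property at $T$ bounds $E(|\zeta^*-cy|;T<\infty)$ above by

$$e^{-\gamma x}E^\gamma\Bigl[e^{-\gamma(X_T-x)}\bigl\{\beta+|T-y/\mu_\gamma|+k(Y_T)+|Y_T-y|/\mu\bigr\}\Bigr].$$

Under $P^\gamma$ the mean of $X_1$ is $\mu_\gamma>0$, so $E^\gamma|T-y/\mu_\gamma|=o(y)$. Also $\beta\le T$, and $\beta$ stays a.s. bounded as $y\to\infty$, so $E^\gamma\beta=o(y)$ by uniform integrability. Finally, $Y_T=x+(X_T-x)+|I_T|$, the function $ze^{-\gamma z}$ is bounded on $[0,\infty)$, and $E^\gamma|I_\infty|\le1/\gamma$ because $e^{-\gamma X}$ is a $P^\gamma$-martingale. The upper bound is therefore $o(ye^{-\gamma y})$, and (24) follows from (3).

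*Step 2: renewal estimates.* Since $P(X_t>0)\le(Ee^{\gamma X_1/2})^t$ decays exponentially, (4) shows that $\Phi$ extends analytically to a neighborhood of $0$. Hence $n(\zeta^2)<\infty$ and $\alpha=b+n(\zeta)<\infty$, where $b$ is the drift of $\tau$.

By elementary renewal theory, $L_t/t\to1/\alpha$ in $L^2$. For $u\ge0$, the increment $L_t-L_{t-u}$ is stochastically smaller than $L_u$. Using the compensation formula for $N$, we get

$$\|L_t-L_{t-u}\|_2\le C(1+u),\qquad E(N_t-N_{t-u})=\overline\eta\,E(L_{t-\xi}-L_{t-u-\xi})\le C\overline\eta(1+u).\tag{25}$$

In the same way, the length of the excursion in progress at time $t$ (zero if there is none) has mean

$$n\bigl(\zeta\,E(L_t-L_{t-\zeta})\bigr)\le Cn(\zeta+\zeta^2)<\infty.\tag{26}$$

For $t\ge u$, the increment $L_t-L_{t-u}$ has the law of $L'_{u-W}$, where $W$ is the overshoot of $\tau$ over $t-u$ and $L'$ is an independent copy of $L$. By (26), $EW\le C$. Therefore

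$$\sup_{t\ge u}\bigl\|u^{-1}(L_t-L_{t-u})-\alpha^{-1}\bigr\|_2\to0\qquad\text{as }u\to\infty.\tag{27}$$

*Step 3: two identities.* Let $f$ solve the Stein equation

$$\lambda f(j+1)-jf(j)=\mathbf 1_B(j)-P(Z\in B),\qquad j\ge0.$$

Put $g(j)=f(j+1)$ and $\Delta g(j)=g(j+1)-g(j)$. By [3], Lemma 1.1.1, $\|g\|_\infty\le1$ and $\|\Delta g\|_\infty\le\min(1,1/\lambda)$. In particular,

$$\overline\eta(1+t)\|\Delta g\|_\infty\le C.\tag{28}$$

For bounded $\psi$, define $\Lambda_t(\psi)=E(L_t\psi(N_t))$.

We use Mecke's formula ([16], Theorem 4.1). It says that the expected sum of a functional over the points of a Poisson process is obtained by inserting an extra point and integrating against the intensity. Insert an excursion of length $\zeta$ and height $h$ at local time $s$. It is completed by time $t$ exactly when $\tau_s\le t-\zeta$, and the set of such $s$ has measure $L_{t-\zeta}$. For these $s$, the count at time $t$ becomes $N_{t-\zeta}+\mathbf 1\{h>y\}$. Summing over the completed high excursions, we find

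$$E(N_tf(N_t))=\overline\eta\,E\Lambda_{t-\xi}(g).\tag{29}$$

Next, $t$ is the sum of $bL_t$, the lengths of the completed excursions, and the age of the current one. Multiply by $g(N_t)$, and apply Mecke's formula to the second part and (26) to the third. This gives

$$tEg(N_t)=b\Lambda_t(g)+n(\zeta\Lambda_{t-\zeta}(g))+\overline\eta\,E(\xi\Lambda_{t-\xi}(\Delta g))+O(1).\tag{30}$$

To compare values of $\Lambda$, recall that $\widehat N$ counts high excursions on the local time scale. Integration by parts gives

$$L_tg(N_t)=\int_0^{L_t}g(\widehat N_s)\,ds+\sum s\,\Delta g(\widehat N_{s-}),$$

where the sum is over the local times of the high excursions completed by time $t$. By the compensation formula, for $u\ge0$,

$$\Lambda_t(g)-\Lambda_{t-u}(g)=E\int_{L_{t-u}}^{L_t}g(\widehat N_s)\,ds+\overline\eta\,E\int_{L_{t-u-\xi}}^{L_{t-\xi}}s\,\Delta g(\widehat N_s)\,ds.\tag{31}$$

This also holds, for the same $g$, with $t$ replaced by any smaller time. So (25), (28) and the Cauchy–Schwarz inequality yield

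$$|\Lambda_{t'}(g)-\Lambda_{t''}(g)|\le C(1+|t'-t''|),\qquad r|\Lambda_{t'}(\Delta g)|\le C,\qquad t',t''\le t.\tag{32}$$

The first two terms on the right of (30) therefore add up to $\alpha\Lambda_t(g)+O(1)$. Multiply (30) by $r$, subtract (29) and use the Stein equation. The result is

$$P(N_t\in B)-P(Z\in B)=\overline\eta\,E\bigl\{\Lambda_t(g)-\Lambda_{t-\xi}(g)+r\xi\Lambda_{t-\xi}(\Delta g)\bigr\}+O(\overline\eta).\tag{33}$$

By (24) and (32), this already shows that

$$\sup_{t,B}|P(N_t\in B)-P(Z\in B)|\le C\overline\eta(1+E\xi)\to0.\tag{34}$$

*Step 4: the leading term.* From now on $u=cy$. By (24) and (32), the right side of (33) equals $\overline\eta\{\Sigma+o(y)\}$, where

$$\Sigma=\Lambda_t(g)-\Lambda_{t-u}(g)+ru\,E\Lambda_{t-\xi}(\Delta g).$$

We claim that, uniformly in $t$ and $B$,

$$\Sigma=\alpha^{-1}\min(t,u)\,E\{g(Z)+2\lambda\Delta g(Z)\}+o(y).\tag{35}$$

By passing to subsequences, it is enough to prove this along sequences of $(y,t,B)$ for which either $t/y\to\infty$ or $t=O(y)$.

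Suppose that $t/y\to\infty$, and substitute (31) in $\Sigma$. Each term involving $\xi$ is $O(y)$ conditionally on $\xi$, and $P(\xi>2u)\to0$. So we may condition on $\xi=v\le2u$. All the counts which then occur in $\Sigma$ lie between $N_{t-3u}$ and $N_t$, and $P(N_{t-3u}\ne N_t)\to0$ by (25). By (27), uniformly in $v\le2u$, the variables

$$\frac{L_t-L_{t-u}}u,\qquad\frac1{ut}\int_{L_{t-u-v}}^{L_{t-v}}s\,ds,\qquad\frac{L_{t-v}}t$$

converge in $L^1$ to $\alpha^{-1}$, $\alpha^{-2}$ and $\alpha^{-1}$, respectively. In view of (28), we obtain

$$\Sigma=\alpha^{-1}u\,E\{g(N_t)+2\lambda\Delta g(N_t)\}+o(y).$$

Since $|g+2\lambda\Delta g|\le3$, (34) allows us to replace $N_t$ by $Z$, and (35) follows.

Suppose instead that $t=O(y)$. Then $\overline\eta(1+t)\to0$, so the two terms of $\Sigma$ which contain $\Delta g$ are $o(y)$. Also $P(N_t\ne0)\to0$ by (25). Hence, using (25) again,

$$\Sigma=g(0)E(L_t-L_{t-u})+o(y)=\alpha^{-1}\min(t,u)g(0)+o(y).$$

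As $\lambda\to0$, this is (35).

Now put $Q(j)=1-(j-\lambda)^2/\lambda$, so that $EQ(Z)=0$. The Stein equation and the identity $E(Z\psi(Z))=\lambda E\psi(Z+1)$ give

$$\begin{aligned}
E(Q(Z);Z\in B)&=\lambda E\bigl(g(Z)\{Q(Z)-Q(Z+1)\}\bigr)\\
&=E\bigl(g(Z)\{1+2(Z-\lambda)\}\bigr)=E\{g(Z)+2\lambda\Delta g(Z)\}.
\end{aligned}$$

Together with (35), this proves (i).

For (ii), note that $\sup_B|E(Q(Z);Z\in B)|=EQ(Z)^+\le1$. So the supremum in (ii) is at most $rcy+o(ye^{-\gamma y})$. This value is reached by taking $t=cy$ and $B=\{0\}$, since then $\lambda\to0$ and $E(Q(Z);Z=0)=(1-\lambda)e^{-\lambda}\to1$. Finally, $r\sim K^*e^{-\gamma y}/\alpha^*$ by (3). □

REMARK 5. The proof of the inequality in (34) used only $E\tau_1^2<\infty$. For every Lévy process with this property, whether or not it has exponential moments, the total variation distance between the law of $N(y,t)$ and Poisson$(t\overline\eta(y)/\alpha^*)$ is at most $Cn(1+\zeta;h>y)$ for all $t>0$ and $y\ge2$. This bound tends to $0$ as $y\to\infty$.
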